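\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{remark}{Remark}
\def\Z{\mathbb Z}
\def\P{\mathbb P}
\def\E{\mathbb E}
\def\S{\mathbb S}
\def\I{\mathbb I}
\def\tm{t^{\delta}_{\rm mix}}
\def\rev{\rightleftharpoons}

\title{Universality and undecidability of boundary-induced slow mixing in stochastic reaction networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A complex balanced stochastic reaction network has an explicit Poisson equilibrium, but the boundary of the state space can delay convergence to it. We determine which powers of the initial molecule count occur as mixing times. Every real exponent $\theta>0$ occurs with two species, and $\theta$ can vary continuously with one rate constant while the reaction graph and the equilibrium stay fixed. A single network with six species realizes, as one rate constant varies, every regular growth rate between two consecutive powers. The exponents of complex balanced networks with rational rate constants are exactly the non-negative limit computable real numbers. With four species and all rate constants equal to one, no algorithm distinguishes logarithmic from linear mixing time, or linear from quadratic. The last three results have bimolecular versions. Slow mixing therefore has no effective structural characterization, even under detailed balance. The proofs rest on matching upper and lower bounds for the mixing time of a class of Markov chains on the orthant.
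\end{abstract}

\section{Introduction}

The stationary distribution of a biochemical model describes an experiment only if the system has had time to approach it. For an ergodic continuous-time Markov chain $X$ on $\S\subset\Z^d_{\ge0}$, with transition probabilities $P^t$ and stationary distribution $\pi$, this time is measured by
\[
\tm(x)=\inf\{t\ge0:\|P^t(x,\cdot)-\pi\|_{\rm TV}\le\delta\},\qquad
T^\delta(n)=\max_{x\in\S,\ |x|\le n}\tm(x),
\]
where $\delta\in(0,1)$ and $|x|=\sum_ix_i$. We say that $X$ has \emph{mixing order} $f$ if $T^\delta(n)\asymp f(n)$ for every $\delta$, meaning that the ratio is bounded above and below for large $n$. It has \emph{mixing exponent} $\theta$ if $\log(1+T^\delta(n))/\log n\to\theta$ for every $\delta$.

Reaction network theory tries to read dynamical properties from the reaction graph. For the existence of $\pi$ this has succeeded. Complex balanced networks have product-form stationary distributions \cite{ACK}, and positive recurrence of all weakly reversible networks was recently proved, for two species in \cite{AACLM} and in general in \cite{CC,PDZL}. For the speed of convergence there are structural conditions for logarithmic mixing \cite{AK}, for exponential ergodicity \cite{ACFK,Xu} and for its failure \cite{KK}, and there is a classification in dimension one \cite{XHW}.

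The closest work is that of Fan, Kim and Yuan \cite{FKY}. They showed that trapping near the boundary forces a power-law lower bound on the mixing time. For a class of cyclic networks with two species they obtained $\tm(n,0)\ge cn^\theta$, where $\theta$ is an integer computed from the stoichiometric coefficients and independent of the rate constants. A first passage estimate and simulations suggested that this bound is sharp. Their work raises two questions. Which growth rates can the mixing time of a network have? Can the growth rate be found from the network?

We answer both questions for the exponents of complex balanced networks. All our examples are detailed balanced, with $\pi(x)\propto1/x!$.
\begin{itemize}
\item The graph and $\pi$ together do not determine the exponent. An explicit network with two species has mixing order $n^{h+\kappa/2}$, where $h$ is a stoichiometric coefficient and $\kappa\in(0,2)$ is a rate constant (Theorem \ref{thm:two}).
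\item Slow mixing is undecidable, with four species and all rate constants equal to one (Theorem \ref{thm:undec}).
\item For each integer $h\ge1$, one network with one free rate constant has every mixing order $f$ for which $f(n)/n^h$ is non-decreasing and $f(n)/n^{h+1}$ is non-increasing (Theorem \ref{thm:univ}).
\item A number $\theta\ge0$ is the mixing exponent of a complex balanced network with rational rate constants if and only if it is the limit of a computable sequence of rationals (Theorem \ref{thm:char}).
\end{itemize}
The last three statements hold for bimolecular networks when the exponents are at least $15$ (Theorem \ref{thm:bi}).

The mechanism is as follows. An abundant species $A$ serves as fuel. As in \cite{FKY}, the chain waits at the boundary for a time of order $n^h$, then makes a quick excursion that consumes some fuel. In our networks the excursion can be long. While fuel is abundant the reactions are almost irreversible, and the excursion can follow any prescribed randomized computation. The running time of that computation decides how many waits are needed to use up the fuel.

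Several ideas come from earlier work. Driving reversible chemistry through a computation is due to Bennett \cite{Ben}. Counter machines were simulated by irreversible stochastic networks in \cite{SCWB}, where zero tests are made by separating reaction rates, and limit computability appears in \cite{CDS} as the computing power of such networks. Gamarnik \cite{Gam1,Gam2} used counter machines to show that stability, stationary probabilities and large deviation rates of random walks in the orthant are uncomputable. His walks are not reversible and can test a coordinate for zero directly. Here the kinetics is mass action, and stability and the stationary distribution are known in advance. Theorem \ref{thm:char} is modeled on the characterization of the entropies of multidimensional shifts of finite type \cite{HM}. Theorem \ref{thm:two} uses a Lamperti walk \cite{Lam,AIM}, and Theorem \ref{thm:univ} uses the known device of storing a sequence in the bias of a coin \cite{ADH}.

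Section \ref{sec:general} states the general mixing estimate, and Section \ref{sec:crn} states the results on networks. Sections \ref{sec:p1}--\ref{sec:p3} contain the proofs. Appendix \ref{app} lists the notation.

\section{A two-sided estimate for Markov chains in $\Z^d_{\ge0}$}\label{sec:general}

Write $q(x,z)$ for the transition rates of $X$, and $x!=\prod_ix_i!$. The letters $c$ and $C$ denote positive constants that may depend on the chain and may change from line to line.

\begin{assumption}[Poisson equilibrium]\label{A1}
The chain $X$ is irreducible and non-explosive on an infinite set $\S\subset\Z^d_{\ge0}$. Its jumps are bounded, and its rates are bounded by a polynomial in $|x|$. It has a stationary distribution $\pi(x)\propto\alpha^x/x!$ on $\S$, for some $\alpha\in(0,\infty)^d$.
\end{assumption}

The next assumption concerns a set $\I\subset\S$ of boundary states, with hitting time $\tau_\I$. For an initial state $x$ with $|x|=m$, put
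\[
\tau=\inf\{t\ge0:\ \big||X(t)|-m\big|\ge m/4\}.
\]

\begin{assumption}[Boundary cycles]\label{A2}
The set $\I$ contains a state of every large size. There are a number $h\ge0$ and a random variable $L\in\{1,2,\dots,\infty\}$, with $\P(L\ge2)>0$, such that the following hold whenever $m=|x|$ is large.
\begin{enumerate}
\item[(i)] (Return.) $\E_x[\tau_\I\wedge\tau]\le Cm^h$.
\end{enumerate}
If $x\in\I$, there is moreover a stopping time $\sigma\le\tau$, with $X(\sigma)\in\I$ on $\{\sigma<\tau\}$, that satisfies:
\begin{enumerate}
\item[(ii)] (Duration.) $\E_x\sigma\le Cm^h$, and $\P_x(\sigma\le tm^h)\le C(t+1/m)$ for all $t>0$.
\item[(iii)] (Loss.) The variable $\Delta=m-|X(\sigma)|$ can be coupled with $L$ so that
\[
c\,\big((L-1)\wedge m\big)\le\Delta\le C\,(L\wedge m)
\]
outside an event of probability at most $Cm^{-2}$.
\end{enumerate}
\end{assumption}

We call the path up to time $\sigma$ a \emph{cycle}. For real $n\ge1$ define
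\[
\mu(n)=\E[L\wedge n],\qquad U(n)=n/\mu(n).
\]
The function $\mu$ is concave and non-decreasing, with $1\le\mu(n)\le n$. Hence $U$ is non-decreasing, and $\mu$ and $U$ change by bounded factors when $n$ does.

\begin{thm}\label{thm:gen}
Suppose that Assumptions \ref{A1} and \ref{A2} hold, and let $\delta\in(0,1)$. There are constants $c_\delta,C_\delta>0$ such that, for all large $n$:
\begin{enumerate}
\item[(a)] if $x\in\I$ and $|x|=n$, then
\[
\P_x\big(|X(t)|>n/2\text{ for all }t\le c_\delta n^hU(n)\big)\ge\delta,\qquad \tm(x)\ge c_\delta n^hU(n);
\]
\item[(b)] $T^\delta(n)\le C_\delta\sum_{m=1}^nm^{h-1}U(m)$.
\end{enumerate}
\end{thm}

Since $U$ is non-decreasing, the two bounds match, up to a logarithm when $h=0$.

\begin{corollary}\label{cor}
Under the same assumptions, if $h>0$ then the mixing order is $n^hU(n)$. If $h=0$, then $c_\delta U(n)\le T^\delta(n)\le C_\delta U(n)\log n$ for large $n$.
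\end{corollary}

\begin{remark}[Why $n^hU(n)$?]
A cycle lasts about $n^h$, and $U(n)$ is the order of the renewal function of $L$ \cite{Eri}. It counts the cycles needed to remove $n$ molecules. A bounded $L$ gives $n^{h+1}$, which is the order $n^{1+\theta_1}$ of \cite{FKY} with $h$ in the role of $\theta_1$. The new behavior comes from heavy-tailed $L$.
\end{remark}

\section{Mixing times of stochastic reaction networks}\label{sec:crn}

A \emph{reaction network} with $d$ species is a finite set of reactions $y\to y'$ between complexes $y,y'\in\Z^d_{\ge0}$, with rate constants $\kappa_{y\to y'}>0$. Under mass-action kinetics the reaction $y\to y'$ moves the state from $x$ to $x-y+y'$ at rate $\kappa_{y\to y'}(x)_y$. Here $(x)_y=x!/(x-y)!$ if $x\ge y$, and $(x)_y=0$ otherwise. The network is \emph{bimolecular} if $|y|\le2$ for every complex. It is \emph{complex balanced} if some $\alpha\in(0,\infty)^d$ satisfies
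\begin{equation}\label{cb}
\sum_{y'}\kappa_{y\to y'}\alpha^y=\sum_{y'}\kappa_{y'\to y}\alpha^{y'}\qquad\text{for every complex }y.
\end{equation}
In that case every communicating class $\S$ is closed and carries the stationary distribution $\pi(x)\propto\alpha^x/x!$ \cite{ACK}, and the chain is non-explosive \cite{ACKK}. So Assumption \ref{A1} holds on every infinite class.

We call a network \emph{symmetric} if its reactions come in pairs $y\rev y'$ with the same rate constant in both directions. The constant is written above the arrows and is omitted when it equals one. A symmetric network satisfies \eqref{cb} with $\alpha=(1,\dots,1)$, and its chain is reversible with respect to $\pi(x)\propto1/x!$.

All the symmetric networks in Theorems \ref{thm:two}--\ref{thm:char} are irreducible on the whole of $\Z^d_{\ge0}$. The estimates stated for their $T^\delta(n)$ hold also for $\tm(n,0,\dots,0)$.

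\subsection{Two species: dependence on the rate constants}

\begin{thm}\label{thm:two}
Let $h\ge0$ be an integer, let $K=h+8$, and let $\kappa>0$. The symmetric network
\begin{equation}\label{net2}
\begin{gathered}
\emptyset\rev hA+B,\qquad B\overset{\kappa}{\rev}KA+2B\rev3B,\qquad 2B\rev KA+3B\rev4B,\\
A+2B\rev2B\rev3B,\qquad4B\rev5B
\end{gathered}
\end{equation}
has mixing order
\[
n^{h+\kappa/2}\ \text{ if }\kappa<2,\qquad n^{h+1}/\log n\ \text{ if }\kappa=2,\qquad n^{h+1}\ \text{ if }\kappa>2.
\]
In particular, for every real $\theta>0$ some network with two species has mixing order $n^\theta$.
\end{thm}

\subsection{Undecidability}

Counter machines are recalled in Section \ref{sec:machines}. No algorithm decides whether a deterministic two-counter machine, started with empty counters, halts \cite{Min}.

\begin{thm}\label{thm:undec}
From a deterministic two-counter machine and an integer $h\ge0$ one can compute a symmetric network with four species and all rate constants equal to one, with the following properties.
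\begin{enumerate}
\item[(a)] If the machine halts, the mixing order is $n^{h+1}$.
\item[(b)] If it does not halt, the mixing order is $n^h$ when $h\ge1$, and $T^\delta(n)=O(\log n)$ when $h=0$.
\end{enumerate}
\end{thm}

The choice $h=1$ shows that superlinear mixing time, the notion of slow mixing in \cite{FKY}, is undecidable. The theorem also shows that no algorithm approximates the mixing exponent with error less than $1/2$, even when the exponent is known to exist.

\subsection{The possible growth rates and exponents}

\begin{thm}\label{thm:univ}
For each integer $h\ge1$ there is a symmetric network with six species, in which one pair of reactions has rate constant $\kappa$ and all the others have rate constant one, with the following property. Let $f:\{1,2,\dots\}\to(0,\infty)$ be any function such that $f(n)/n^h$ is non-decreasing and $f(n)/n^{h+1}$ is non-increasing. Then for some $\kappa>0$ the mixing order is $f$.
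\end{thm}

No computability of $f$ is assumed. Taking $f$ to oscillate between $n^h$ and $n^{h+1}$ shows that a mixing exponent need not exist.

A real number is \emph{limit computable} if some algorithm prints a sequence of rationals converging to it. No bound on the speed of convergence is required. These numbers include all computable reals and many uncomputable ones.

\begin{thm}\label{thm:char}
For a real number $\theta\ge0$ the following are equivalent.
\begin{enumerate}
\item[(a)] $\theta$ is limit computable.
\item[(b)] $\theta$ is the mixing exponent of a symmetric network with six species and all rate constants equal to one.
\item[(c)] $\theta$ is the mixing exponent of a complex balanced network with rational rate constants, on one of its communicating classes.
\end{enumerate}
\end{thm}

\subsection{Bimolecular networks}

The networks above have large complexes. These can be avoided by using more species.

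\begin{thm}\label{thm:bi}
For $h\ge15$ and $\theta\ge15$, the symmetric networks in Theorems \ref{thm:undec}--\ref{thm:char} can be replaced by bimolecular symmetric networks, each considered on one explicitly given communicating class. The number of species is then unrestricted, and in Theorem \ref{thm:univ} eight pairs of reactions have the rate constant $\kappa$.
\end{thm}

\begin{remark}
We have not optimized the number $15$. We do not know whether slow mixing is decidable for two or three species, or for networks of deficiency zero.
\end{remark}

\section{Proof of Theorem \ref{thm:gen}}\label{sec:p1}

\subsection{Two consequences of the assumptions}

\begin{lemma}\label{lem:flux}
For any set $E$ of ordered pairs of distinct states,
\[
\P_x\big(X\text{ makes a jump in }E\text{ during }[0,t]\big)\le\frac{t}{\pi(x)}\sum_{(z,z')\in E}\pi(z)q(z,z').
\]
\end{lemma}

\begin{proof}
Under $\P_\pi$ the mean number of such jumps is $t\sum_E\pi(z)q(z,z')$, and $\P_\pi\ge\pi(x)\P_x$.
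\end{proof}

\begin{lemma}\label{lem:loss}
If $x\in\I$ and $m=|x|$ is large, then $\E_x\Delta\ge c\mu(m)$ and $\E_x|\Delta|\le C\mu(m)$.
\end{lemma}

\begin{proof}
Jumps are bounded and $\sigma\le\tau$, so $|\Delta|\le m$. The exceptional event in (iii) therefore changes each expectation by $O(1/m)$. It remains to note that $\mu(m)\ge1$ and that
\[
\E[(L-1)\wedge m]\ge\tfrac12\E[L\wedge m;\,L\ge2]\ge\tfrac12\P(L\ge2)\,\mu(m).\qedhere
\]
\end{proof}

\subsection{The lower bound}

Let $x\in\I$ with $|x|=n$. Fix small $\eta,t>0$ and put $k=\lceil\eta U(n)\rceil$. Run at most $k$ consecutive cycles, with losses $\Delta_i$ and durations $\sigma_i$, starting cycle $i$ only if $\sum_{l<i}|\Delta_l|<n/8$.

This is well defined. Under that condition, each earlier cycle began at a size $m>7n/8$ and had loss less than $m/4$ in absolute value, so it ended in $\I$. Thus every cycle starts in $\I$, at a size between $7n/8$ and $9n/8$. In particular $|X|>n/2$ during all these cycles.

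By Lemma \ref{lem:loss} and Markov's inequality, the probability that cycle $k$ is not started is at most $(8/n)(k-1)C\mu(n)\le C\eta$. By (ii), the mean number of cycles with $\sigma_i\le tn^h$ is at most $Ck(t+1/n)$. So, with probability at least $1-C(\eta+t+1/n)$, all $k$ cycles are run and at least half of them last longer than $tn^h$. Their total duration then exceeds $t\eta n^hU(n)/2$. Choosing $\eta$ and $t$ small proves the first statement in (a).

For the second statement, apply the first with $(1+\delta)/2$ in place of $\delta$, and use that $\pi(\{z:|z|>n/2\})\to0$.

\subsection{The upper bound}

Put $\rho=1.1$ and $\phi_j=\rho^{jh}U(\rho^j)$, so that $\phi_j\le\phi_{j+1}\le\rho^{h+1}\phi_j$. A state $x$ has \emph{index} $j$ if $\rho^{j-1}<|x|\le\rho^j$. Let $\zeta_j$ be the exit time from
\[
B_j=\{x\in\S:\rho^{j-1}<|x|\le\rho^{j+1}\}.
\]
Throughout, $j$ is large.

\emph{Step 1: $\E_x\zeta_j\le C\phi_j$ for $x\in B_j$.} Since $\rho^2<5/4$, a chain started in $B_j$ is outside $B_j$ at time $\tau$. By (i), it hits $\I$ or leaves $B_j$ in mean time at most $C\rho^{jh}$. From a state of $\I\cap B_j$, run cycles until one ends outside $B_j$. A cycle that ends inside $B_j$ ends in $\I$, so the next one is defined.

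Let $N$ be the number of cycles. Each has conditional mean loss at least $c\mu(\rho^j)$, and the total loss never exceeds $\rho^{j+1}$. Optional stopping at $N\wedge k$, followed by $k\to\infty$, gives $\E N\le CU(\rho^j)$. Each cycle has conditional mean duration at most $C\rho^{jh}$, which proves the claim.

\emph{Step 2: upward exits are rare.} Let $x$ have index $j$. Since $|z|!\,d^{-|z|}\le z!\le|z|!$, we have
\[
\log(1/\pi(z))=|z|\log|z|+O(|z|).
\]
An upward exit from $B_j$ is a jump from a state of size $\rho^{j+1}+O(1)$. The number of such states and their rates are polynomial in $\rho^j$. Step 1 and Lemma \ref{lem:flux}, with $t=j\phi_j$, give
\[
\P_x\big(|X(\zeta_j)|>\rho^{j+1}\big)\le\frac Cj+j\phi_j\exp\big(-(\rho-1)\rho^j\log\rho^j+O(\rho^j)\big).
\]
This tends to zero as $j\to\infty$, uniformly in $x$.

\emph{Step 3: summing over scales.} From a state of index $j$, run the chain until $\zeta_j$, and repeat with the new index. The new index is $j-1$ or $j+2$. Put $\Phi_j=\sum_{i=0}^j\phi_i$. If $p$ is the probability of the upward move, the mean change of $\Phi$ in one such step is
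\[
-(1-p)\phi_j+p(\phi_{j+1}+\phi_{j+2}).
\]
By Step 2 there is $j_0$ such that this is at most $-\phi_j/2$ for all $j>j_0$.

Let $F$ be the finite set of states with $|x|\le\rho^{j_0}$, and start from a state of index $J>j_0$. Optional stopping shows that the sum of $\phi_j$ over the steps taken before reaching $F$ has mean at most $2\Phi_J$. By Step 1, the hitting time of $F$ has mean at most $C\Phi_J$. If $|x|\le n$, this is at most $C\sum_{m\le n}m^{h-1}U(m)$.

Finally choose $s_\delta$ such that $\|P^s(z,\cdot)-\pi\|_{\rm TV}\le\delta/2$ for all $z\in F$ and $s\ge s_\delta$. The strong Markov property and Markov's inequality give $\tm(x)\le s_\delta+(2/\delta)\E_x\tau_F$. This proves (b). \qed

\section{Proofs of Theorems \ref{thm:two}--\ref{thm:char}}\label{sec:p2}

\subsection{Networks driven by a fuel species}

Take species $A,B,Z_1,\dots,Z_k$, where $k\ge0$. Write a state as $(a,s)$, where $a$ counts $A$ and $s=(b,r_1,\dots,r_k)$ counts the other species. Let $e$ be the value of $s$ that consists of a single $B$.

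A \emph{program} is a finite list of rules $u\to v$, with $u,v\in\Z^{k+1}_{\ge0}$. Each rule has a priority $p\in\{1,2,\dots\}$ and a weight $\kappa>0$. A rule is \emph{enabled} at $s$ if $s\ge u$. We require:
\begin{enumerate}
\item[(P1)] some rule is enabled at $s$ if and only if $s\notin\{0,e\}$;
\item[(P2)] one rule, the \emph{exit rule}, is $2B\to B$, and all the other rules have $v\notin\{0,e\}$.
\end{enumerate}
The \emph{ideal chain} of the program starts at $2e$. At each step it chooses one of the enabled rules of highest priority, with probability proportional to $\kappa\,(s)_u$, and moves to $s-u+v$. It stops when it reaches $e$, which can only happen through the exit rule at $2e$. Let $L$ be its number of steps. We also require that $\P(L\ge2)>0$.

Fix an integer $h\ge0$ and an integer $D\ge4$ that bounds all $|u|$ and $|v|$. Put $K=2D+h$. The \emph{driven network} is the symmetric network consisting of
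\begin{align}
u+pKA&\overset{\kappa}{\rev}v&&\text{for each rule},\label{r1}\\
\emptyset&\rev hA+B,\label{r2}\\
2B&\rev2B+S&&\text{for each species }S,\label{r3}\\
DS&\rev(D+1)S&&\text{for each species }S\ne A.\label{r4}
\end{align}

\begin{prop}\label{prop:driven}
The driven network is irreducible on $\Z^{k+2}_{\ge0}$. It satisfies Assumption \ref{A2} with the given $h$ and $L$, and with $\I=\{(a,e):a\ge0\}$. Moreover $\tm(n,0,\dots,0)\ge c_\delta n^hU(n)$ for large $n$.
\end{prop}

\begin{proof}
All states with $b\ge2$ communicate through \eqref{r3}, and \eqref{r2} connects every state to one of them. This proves irreducibility.

\emph{Return.} Every reaction that increases $|x|$ has a source with at most $D$ molecules. These reactions have total rate $O(|x|^D)$. Suppose that $s\notin\{0,e\}$ and that $|x|$ is large. If $a\ge|x|/2$, then by (P1) some reaction in \eqref{r1} decreases $|x|$ at rate at least $c|x|^K$. Otherwise some reaction in \eqref{r4} decreases $|x|$ at rate at least $c|x|^{D+1}$. In both cases the drift of $|x|$ is at most $-c|x|^{D+1}$.

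By Dynkin's formula, from any state whose size differs from $m$ by less than $m/4$, the chain reaches $\{s\in\{0,e\}\}$ or leaves this range of sizes in mean time $O(1)$. By (P1) and (P2), the value $s=0$ can be entered only from $s=e$. From $s=0$ the only possible jump leads to $\I$, at rate one. This proves (i), with the bound $O(1)$.

\emph{Duration.} Let $x=(a,e)$ and $x'=(a-h,0)$, with $m=a+1$ large. Let $p_*$ and $\kappa_*$ be the priority and the weight of the exit rule. From $x'$ the chain can only jump to $x$, at rate one. From $x$ it jumps
\begin{itemize}
\item to $x'$ at rate $(a)_h$;
\item to $(a+h,2e)$ at rate one;
\item to $(a+p_*K,2e)$ at rate $\kappa_*$.
\end{itemize}
Let $\sigma$ be the first return to $\I$ after leaving $\{x,x'\}$, or $\tau$ if that is earlier. The mean time needed to leave $\{x,x'\}$ is $(1+(a)_h)/(1+\kappa_*)$. The rest of the cycle has mean duration $O(1)$, by the previous step. Hence $\E_x\sigma\le Cm^h$.

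If $h=0$, the chain leaves $\{x,x'\}$ at rate at most $1+\kappa_*$, which gives the second bound in (ii). If $h\ge1$, the first jump goes to $x'$ except with probability $O(1/m)$. Since $\pi(x)/\pi(x')=1/(a)_h$, Lemma \ref{lem:flux} shows that the chain started at $x'$ leaves $\{x,x'\}$ by time $tm^h$ with probability at most $Ct$. This proves (ii).

\emph{Loss.} Consider a state of size at most $2m$, with $a\ge m/3$ and $s\notin\{0,e\}$. Let $p$ be the highest priority of a rule enabled at $s$. The forward reactions \eqref{r1} of priority $p$ have rates $\kappa\,(s)_u(a)_{pK}$. These are proportional to the ideal probabilities, and their sum is at least $cm^{pK}$. All the other reactions together have rate at most
\[
C\big(m^{(p-1)K+D}+m^{D+1}+m^{h+1}\big)\le Cm^{pK-3}.
\]
So the next jump can be coupled with an ideal step, with failure probability $O(m^{-3})$.

On leaving $\{x,x'\}$ the chain has $s=2e$ and size $m+O(1)$. Each ideal step lowers the size by an amount between $D$ and $C$, and raises $|s|$ by at most $D$. As long as the coupling holds, at most $m/(4D)+O(1)$ steps occur before $\tau$. During them $|s|\le m/4+O(1)$, so $a\ge m/3$. The coupling therefore holds up to time $\sigma$, outside an event of probability $O(m^{-2})$.

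Suppose that it holds. If $\sigma<\tau$, exactly $L$ ideal steps are made. The last one lowers the size by $p_*K+1$, which is at least the gain made on leaving $\{x,x'\}$. Hence $D(L-1)\le\Delta\le CL$, and also $\Delta\le m$. If $\sigma=\tau$, the size has fallen by at least $m/4$ in at most $L$ steps. Hence $m/4\le\Delta\le m$ and $L\ge cm$. In both cases (iii) holds.

Finally, the first jump from $(n,0)$ leads to $(n+h,e)\in\I$. So the first estimate in Theorem \ref{thm:gen}(a) holds also from $(n,0)$, and the bound on the mixing time follows as before.
\end{proof}

\subsection{Proof of Theorem \ref{thm:two}}

The network \eqref{net2} is the driven network with $k=0$, $D=4$ and the four rules
\[
2B\to B,\qquad2B\to3B,\qquad3B\to2B,\qquad3B\to4B.
\]
All have priority one. The first has weight $\kappa$ and the others have weight one. The ideal chain is a birth-death chain, started at $2$ and stopped at $1$. At $b\ge2$ its up and down probabilities are in the ratio $(b-1):(b-2+\kappa)$.

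Its conductances $w_b$, on the edges $\{b,b+1\}$, are given by $w_1=1$ and $w_b=w_{b-1}(b-1)/(b-2+\kappa)$. Hence
\[
w_b\asymp b^{1-\kappa},\qquad \varrho(b):=\sum_{i<b}\frac1{w_i}\asymp b^\kappa.
\]
Let $N=\lceil\sqrt n\,\rceil$, and let $\zeta$ be the hitting time of $\{1,N\}$. For $1<b'\le b<N$, the mean number of visits to $b$ before $\zeta$, starting from $b'$, is
\[
(w_{b-1}+w_b)\,\varrho(b')\,\big(1-\varrho(b)/\varrho(N)\big).
\]
The last factor is bounded below for $b\le N/2$. From any starting point, the mean number of visits to $b$ is at most its value for $b'=b$. Therefore
\[
\E_2\zeta\asymp\sum_{b\le N}b^{1-\kappa},\qquad\max_{1<b<N}\E_b\zeta\le CN^2\le Cn.
\]
The chain started at $2$ hits $N$ before $1$ with probability $1/\varrho(N)$, so
\[
\mu(n)\le\E_2\zeta+n/\varrho(N)\le C\,\E_2\zeta.
\]
Conversely, the Markov property at time $n$ gives
\[
\E_2\zeta\le\E_2[\zeta\wedge n]+Cn\,\P_2(\zeta>n)\le C\,\E_2[\zeta\wedge n]\le C\mu(n).
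\]
Thus $\mu(n)\asymp\sum_{b\le N}b^{1-\kappa}$. So $U(n)$ has order $n^{\kappa/2}$, $n/\log n$ or $n$, according as $\kappa<2$, $\kappa=2$ or $\kappa>2$. In each case $\sum_{m\le n}m^{h-1}U(m)\asymp n^hU(n)$, including when $h=0$. Proposition \ref{prop:driven} and Theorem \ref{thm:gen} complete the proof. \qed

\subsection{Counter machines and the proof of Theorem \ref{thm:undec}}\label{sec:machines}

A \emph{counter machine} has counters $r_1,\dots,r_k\in\Z_{\ge0}$ and control states $2,\dots,M$. It starts in state $3$ with empty counters, and it halts in state $2$. Each state $b\ge3$ carries one of three instructions, with targets $b',b''\in\{2,\dots,M\}$:
\begin{itemize}
\item \emph{increment}: add one to $r_i$ and go to $b'$;
\item \emph{test}: if $r_i\ge1$, subtract one and go to $b'$; otherwise go to $b''$;
\item \emph{coin of weight $\kappa$}: go to $b'$ or to $b''\ne b'$, with odds $\kappa:1$.
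\end{itemize}
A machine without coins is deterministic. We always arrange that a machine empties its counters before it halts. Let $\Lambda\in\{1,2,\dots,\infty\}$ be its running time.

The \emph{restarted machine} begins in state $2$, with empty counters. At each visit to state $2$ it tosses a fair coin, and goes either to state $3$ or to a new terminal state $1$. Its number of steps is
\[
L=1+\sum_{i=1}^G(1+\Lambda_i),
\]
where $\P(G=j)=2^{-j-1}$ for $j\ge0$, and the $\Lambda_i$ are copies of $\Lambda$, independent of each other and of $G$. Hence $\frac12\E[\Lambda\wedge n]\le\E[L\wedge n]\le2+\E[\Lambda\wedge n]$, and
\begin{equation}\label{UL}
U(n)\asymp n/\E[\Lambda\wedge n].
\end{equation}

The restarted machine is the ideal chain of the following program, in which the number of $B$ molecules is the control state. For each $b\in\{2,\dots,M\}$, take the rules that correspond to its instruction:
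\[
\begin{array}{ll}
\text{increment:}&bB\to b'B+Z_i,\\
\text{test:}&bB+Z_i\to b'B\quad\text{and}\quad bB\to b''B,\\
\text{coin:}&bB\to b'B\ \ (\text{weight }\kappa)\quad\text{and}\quad bB\to b''B.
\end{array}
\]
The first rule of a test has priority $2b+1$, and the others have priority $2b$. Add the idle rules $Z_i\to Z_i$, with priority one. All unspecified weights equal one.

In control state $b$, the enabled rules of highest priority are exactly those that execute its instruction. The coin at state $2$ supplies the exit rule, and (P1) and (P2) hold. Proposition \ref{prop:driven} thus attaches to each $k$-counter machine, and each integer $h\ge0$, a network with $k+2$ species for which \eqref{UL} holds. Its rate constants equal one, apart from one pair for each biased coin.

Now take a deterministic machine with $k=2$. If it halts, then $U(n)\asymp n$. If it does not, then $U(n)\asymp1$. Theorem \ref{thm:undec} follows from Theorem \ref{thm:gen}. \qed

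\subsection{Machines with a prescribed running time}

We use the standard simulation of a Turing machine by three counters \cite{Min}. Two counters store the two halves of the tape as integers in a fixed base. The third is a scratch counter, which is empty between simulated steps. One step on a tape with $l$ cells costs $2^{O(l)}$ counter instructions.

\begin{lemma}\label{lem:stage}
Let $\mathcal T$ be a Turing machine, which may toss a coin in one of its states. Suppose that on input $j\ge0$ it always outputs some $\hat\omega_j\in\{0,1,2\}$, using $O(j+1)$ cells and $2^{O(j+1)}$ steps. Then there are an integer $R\ge2$ and a four-counter machine, both independent of the bias of the coin, with the following property. Suppose that $\omega_j\in\{0,1,2\}$ and $\sum_j\P(\hat\omega_j\ne\omega_j)<\infty$. Then, for $R^J\le n<R^{J+1}$,
\[
\E[\Lambda\wedge n]\asymp\sum_{j=0}^JR^{\ell_j},\qquad\text{where }\ \ell_j=\sum_{i<j}(1-\omega_i).
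\]
The counter machine has one coin instruction for the coin of $\mathcal T$, if there is one. Its other coins are fair.
\end{lemma}

\begin{proof}
The machine works in stages $j=0,1,\dots$. In stage $j$, three counters simulate $\mathcal T$ on input $j$ with fresh tosses, and then prepare the input $j+1$. This takes at most $CR^j$ steps if $R$ is a sufficiently large power of two. The fourth counter holds $R^j$, and it is now multiplied by $R$ with the help of the scratch counter.

Next, using fair coins, the machine passes to the following stage with probability $R^{-\hat\omega_j}$. Otherwise it empties its counters and halts. Altogether stage $j$ takes between $R^j$ and $CR^j$ steps.

Let $E_j$ be the event that stage $j$ is begun. Each factor $\E R^{-\hat\omega_i}$ lies in $[R^{-2},1]$, and the error probabilities are summable. Hence
\[
\P(E_j)=\prod_{i<j}\E R^{-\hat\omega_i}\asymp R^{\ell_j-j}.
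\]
For $R^J\le n<R^{J+1}$, the variable $\Lambda\wedge n$ lies between two constant multiples of $\sum_{j\le J}R^j\mathbf 1_{E_j}$. Taking expectations proves the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{thm:univ}}

\emph{The network.} Let the coin have weight $\kappa$, so that it shows heads with probability $\beta=\kappa/(1+\kappa)$. On input $j$, the machine $\mathcal T$ tosses the coin $8^{3j+4}$ times and counts the heads. It reads the $(j+1)$th octal digit after the point of the observed frequency. If this digit is $1$, $2$ or $3$, it outputs the digit minus one. Otherwise it outputs $0$.

This machine meets the bounds of Lemma \ref{lem:stage}. The lemma gives $R$ and a four-counter machine, hence a network with six species. None of these depends on $f$.

Given any sequence $\omega_j\in\{0,1,2\}$, choose $\kappa$ so that
\[
\beta=\sum_{j\ge0}(\omega_j+1)\,8^{-j-1}.
\]
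The terms after the one with index $j$ sum to between $\frac178^{-j-1}$ and $\frac378^{-j-1}$. So every number within $8^{-j-2}$ of $\beta$ has the same $(j+1)$th digit as $\beta$. Chebyshev's inequality gives $\P(\hat\omega_j\ne\omega_j)\le8^{-j}$. Thus Lemma \ref{lem:stage} applies to every sequence $(\omega_j)$, for a suitable $\kappa$.

\emph{The choice of the sequence.} Put $g(n)=n^{h+1}/f(n)$, and rescale $f$ so that $g(1)=1$. Then $g$ is non-decreasing and $g(n)/n$ is non-increasing. So the integers $v_j=\lfloor\log_Rg(R^j)\rfloor$ start at $v_0=0$ and have increments in $\{0,1\}$. Define
\[
\mathcal J=\{0\}\cup\{i\ge1:v_i>v_{i-1}\},\qquad\ell_j=\max_{i\in\mathcal J}\big(v_i-|j-i|\big).
\]
Then $\ell_0=0$ and $|\ell_{j+1}-\ell_j|\le1$. So $(\ell_j)$ is the sequence of Lemma \ref{lem:stage} for $\omega_j=1-(\ell_{j+1}-\ell_j)$.

We claim that $\sum_{j\le J}R^{\ell_j}\asymp R^{v_J}$. The largest $i\in\mathcal J$ with $i\le J$ has $\ell_i\ge v_i=v_J$, which gives the lower bound. For the upper bound, note that $v_i-|j-i|\le v_J-(J-j)$ when $j\le J<i$. Hence
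\[
\sum_{j\le J}R^{\ell_j}\le\sum_{j\le J}R^{v_J-(J-j)}+\sum_{i\in\mathcal J,\ i\le J}\ \sum_{j\in\Z}R^{v_i-|j-i|}\le8R^{v_J},
\]
because the numbers $v_i$ with $i\in\mathcal J$ are distinct.

It follows that $\E[\Lambda\wedge n]\asymp g(n)$. By \eqref{UL}, $n^hU(n)\asymp f(n)$, and Corollary \ref{cor} completes the proof. \qed

\subsection{Proof of Theorem \ref{thm:char}}

\emph{(a) implies (b).} Put $h=\lfloor\theta\rfloor$ and $\gamma=\theta-h$. Fix a Turing machine that prints rationals converging to $\gamma$. Let $\gamma_j$ be the last rational completed within its first $j$ steps, or $0$ if there is none. Then $\gamma_j\to\gamma$. Define recursively $S_j=\sum_{i<j}\omega_i$, and
\[
\omega_j=1\ \text{ if }S_j<j\gamma_j,\qquad\omega_j=0\ \text{ otherwise}.
\]
For each $\varepsilon>0$ and all large $j$, the sum $S_j$ increases by one when $S_j<j(\gamma-\varepsilon)$, and stays constant when $S_j\ge j(\gamma+\varepsilon)$. Since $0\le\gamma<1$, it follows that $S_j/j\to\gamma$.

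The bit $\omega_j$ can be computed deterministically in linear space and polynomial time in $j$. Lemma \ref{lem:stage} gives a four-counter machine with only fair coins, for which $\ell_j=(1-\gamma)j+o(j)$. Hence $\E[\Lambda\wedge n]=n^{1-\gamma+o(1)}$, and $U(n)=n^{\gamma+o(1)}$. By Corollary \ref{cor}, the associated network has mixing exponent $h+\gamma=\theta$.

\emph{(b) implies (c).} Symmetric networks are complex balanced.

\emph{(c) implies (a).} The class $\S$ is the set of states reachable from any one of its elements. Membership in $\S$ is therefore decidable, because reachability for Petri nets is decidable \cite{Mayr}. The equations \eqref{cb} have rational coefficients, so they have a positive solution $\alpha$ with algebraic entries. The tails of $\sum_x\alpha^x/x!$ have explicit bounds. Hence $\pi$ can be computed to any accuracy in $\ell^1$.

For integer $t$, killing the chain outside a finite box gives a computable lower bound for $P^t(x,\cdot)$. By non-explosion, its total mass tends to one as the box grows. So $P^t(x,\cdot)$ can also be computed to any accuracy in $\ell^1$.

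For each $n$ and for $t=1,2,\dots$, compute $\max_{x\in\S,\,|x|\le n}\|P^t(x,\cdot)-\pi\|_{\rm TV}$ to within $1/8$. Let $t_n$ be the first $t$ for which the computed value is at most $3/8$. The total variation distance is non-increasing in $t$, so
\[
T^{1/2}(n)\le t_n\le T^{1/4}(n)+1.
\]
Therefore $\log(1+t_n)/\log n\to\theta$, and $\theta$ is limit computable. \qed

\section{Proof of Theorem \ref{thm:bi}}\label{sec:p3}

The machines used above have at most four counters, and only their running times entered the mixing estimates. It therefore suffices to prove the following.

\begin{prop}\label{prop:bi}
From a $k$-counter machine and an integer $h\ge k+11$ one can construct a bimolecular symmetric network, and a communicating class on which Assumption \ref{A2} holds with this $h$ and with $L$ the number of steps of the restarted machine. All rate constants equal one, except that each coin of weight $\kappa$ gives eight pairs with rate constant $\kappa$.
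\end{prop}

\subsection{The network}

The species are $A,Z_1,\dots,Z_k$, together with finitely many \emph{head} species. The head species include $Q_1,\dots,Q_M$, one for each state of the restarted machine. For $S\in\{A,Z_1,\dots,Z_k\}$, the letter $+S$ stands for a pair $H\rev H'+S$, and the letter $-S$ stands for a pair $H+S\rev H'$, where $H$ and $H'$ are head species.

A \emph{channel} $[j,w,g]$ from $b$ to $b'$ is a chain of such pairs that leads from $Q_b$ to $Q_{b'}$ through new head species, and spells the word
\[
(+A)^j\,w\,(-A)^{j+g}.
\]
Here $w$ is a single letter or the empty word $\epsilon$. The network consists of the following channels.
\[
\begin{array}{ll}
\text{increment at }b:&[0,+Z_i,8]\text{ to }b';\\
\text{test at }b:&[0,-Z_i,8]\text{ to }b',\text{ and }[4,\epsilon,8]\text{ to }b'';\\
\text{coin at }b\ge3:&[0,\epsilon,8]\text{ to }b'\text{ with all constants }\kappa,\text{ and }[0,\epsilon,8]\text{ to }b'';\\
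\text{state }2:&[0,\epsilon,8]\text{ to }3,\text{ and }[0,\epsilon,h+1]\text{ to }1;\\
\text{drains at }b\ge2:&[8,-S,0]\text{ to }b,\text{ for each }S\in\{A,Z_1,\dots,Z_k\};\\
\text{drains at }1:&[8,-Z_i,0]\text{ to }2,\text{ for each }i.
\end{array}
\]
The number of head molecules is conserved. We write a state with one head molecule as $(H,\xi)$, where $\xi=(a,r_1,\dots,r_k)$, and we call it a \emph{well} if $H$ is one of the $Q_b$. Let
\[
\I=\{(Q_1,(a,0,\dots,0)):a\ge0\}.
\]
Each state of $\I$ is connected to $(Q_2,0)$, by the last channel of state $2$ followed by drains. Let $\S$ be the communicating class that contains $\I$.

We use the electrical description of reversible chains \cite[Chapter 2]{LP}. Normalize $\pi(H,\xi)=1/\xi!$, and give the edge $\{z,z'\}$ the conductance $\pi(z)q(z,z')$. An edge between the contents $\xi$ and $\xi+e_S$ then has resistance $\xi!$ divided by its rate constant.

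Let $F$ be a set of states such that only finitely many states can be visited before $F$ is hit. The mean time $\mathcal G(x,z)$ spent at $z$ before hitting $F$ satisfies
\begin{equation}\label{green}
\mathcal G(x,z)\le\pi(z)\min\{R_{\rm eff}(x,F),\,R_{\rm eff}(z,F)\}.
\end{equation}
The effective resistance $R_{\rm eff}(z,F)$ is at most the total resistance of any path from $z$ to $F$.

\subsection{Verification of Assumption \ref{A2}}

\emph{Return.} Let $F=\I\cup\{z:\big||z|-m\big|\ge m/4\}$, and let $z=(H,\xi)\in\S\setminus F$. We construct a path from $z$ to $F$, of length $O(m)$, along which the factorial of the content stays below $Cm^9\xi!$.

First we move to a well. Suppose that $a$ exceeds the length of every channel. If $z$ precedes the letter $w$ of its channel, go backward, and otherwise go forward. Either move only absorbs $A$, so the factorial decreases. If instead $a$ is bounded, use the fact that $z\in\S$ is joined to some well along its own channel. On the way $a$ stays bounded, and at most one counter changes, by one. So the factorial grows by a factor $O(m)$ at most.

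If this well is in $\I$, stop. Otherwise use drains to remove all molecules except the head, one at a time. If the head is $Q_1$, some counter is non-empty, and the first drain leads to $Q_2$. A completed drain does not increase the factorial, and inside a drain it rises by a factor $O(m^8)$ at most. This gives the required path.

It follows that $\pi(z)R_{\rm eff}(z,F)\le Cm^{10}$. There are $O(m^{k+1})$ states outside $F$. By \eqref{green},
\begin{equation}\label{ret}
\E_x\tau_F\le Cm^{k+11}\le Cm^h\qquad\text{for all }x\in\S\setminus F.
\end{equation}
This proves (i).

\emph{Duration.} Let $x=(Q_1,(a,0,\dots,0))$, with $m=a+1$ large. The drains at $x$ are blocked at their letter $-Z_i$. The only way to another well is backward along $[0,\epsilon,h+1]$, which releases $h+1$ molecules of $A$ and ends at $x^+=(Q_2,(a+h+1,0,\dots,0))$. Let $\sigma$ be the first return to $\I$ after hitting $x^+$, or $\tau$ if that is earlier.

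Before hitting $x^+$ the chain can visit only a bounded number of states, each of weight at most $\pi(x)$. The path from $x$ to $x^+$ has resistance of order $m^h/\pi(x)$, and so does its last edge. By \eqref{green}, the mean time to hit $x^+$ is at most $Cm^h$. Together with \eqref{ret}, this gives $\E_x\sigma\le Cm^h$. Lemma \ref{lem:flux}, applied to the last edge, gives $\P_x(\sigma\le tm^h)\le Ct$. This proves (ii).

\emph{Loss.} Consider a well $(Q_b,\xi)$ with $b\ge2$, $a\ge m/2$ and $|\xi|\le2m$. It is the center of a star of paths, which we call arms. There is one forward arm for each channel starting at $b$, and one backward arm for each channel ending at $b$. An arm either ends at another well or is blocked for lack of a molecule. The next different well is reached through a given arm with probability proportional to the series conductance of that arm, which is zero for a blocked arm.

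Measure conductances in units of $1/\xi!$. Two bounds follow from the formula for the resistance of an edge:
\begin{itemize}
\item an unblocked forward arm $[j,w,8]$ has conductance at least $cm^{-j}$, because each of its edges has resistance $O(m^j)$;
\item an arm that begins by releasing $j\ge1$ molecules of $A$ has conductance at most $Cm^{1-j}$, because its $j$th edge has resistance of order $m^{j-1}$.
\end{itemize}
All backward arms and all drains begin with at least eight releases, so their conductances are $O(m^{-7})$. The remaining arms are those of the instruction at $b$.
\begin{itemize}
\item For an increment, the arm has conductance at least $c$.
\item For a test with $r_i\ge1$, the first arm has conductance at least $c$, and the second has conductance $O(m^{-3})$.
\item For a test with $r_i=0$, the first arm is blocked, and the second has conductance at least $cm^{-4}$.
\item For a coin, both conductances are at least $c$. Their ratio is exactly $\kappa$ if $b\ge3$, and it is $1+O(m^{-8})$ if $b=2$.
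\end{itemize}
In every case, the passage to the next well can be coupled with a step of the restarted machine, with failure probability $O(m^{-3})$.

Start this coupling at $x^+$. Each step before the last lowers the size by $7$, $8$ or $9$, and changes a counter by at most one. The last step, from state $2$ to state $1$, lowers the size by $h+1$. This cancels the gain from $x$ to $x^+$. The counters are empty at that step, so it ends in $\I$. Between consecutive wells the size fluctuates by $O(1)$.

At most $m/28+O(1)$ steps occur before $\tau$, and so $a\ge m/2$ at all the wells concerned. The coupling therefore holds up to time $\sigma$, outside an event of probability $O(m^{-2})$. When it holds and $\sigma<\tau$, we have $7(L-1)\le\Delta\le9(L-1)$ and $\Delta\le m$. When it holds and $\sigma=\tau$, we have $m/4\le\Delta\le m$ and $L\ge cm$. This proves (iii), and with it Proposition \ref{prop:bi} and Theorem \ref{thm:bi}. \qed

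\appendix
\section{Table of notations}\label{app}

\begin{center}
\begin{tabular}{|l|l|}
\hline
Symbol&Meaning\\ \hline
$|x|$, $(x)_y$&number of molecules; falling factorial\\
$\tm(x)$, $T^\delta(n)$&mixing time from $x$; its maximum over $|x|\le n$\\
$\S$, $\I$&state space; boundary states at which cycles start\\
$\tau$&first time the size changes by a quarter\\
$\sigma$, $\Delta$&duration and loss of a cycle\\
$h$&exponent of the duration of a cycle\\
$L$, $\mu(n)$, $U(n)$&length of an ideal excursion; $\E[L\wedge n]$; $n/\mu(n)$\\
$A$, $B$, $Z_i$&fuel, control and counter species\\
$\Lambda$&running time of a counter machine\\
$[j,w,g]$&channel of bimolecular reactions\\ \hline
\end{tabular}
\end{center}

\end{document}
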